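\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,left=28mm,right=28mm,top=25mm,bottom=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ras}{\mathrm{as}}
\newcommand{\rmod}{\mathrm{mod}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Global existence problem in Wheeler--Feynman electrodynamics of extended charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Wheeler--Feynman equations for rigid extended charges in three space dimensions have solutions which exist for all times and have bounded momenta. The number of particles, their masses, their smooth compactly supported charge densities and their initial positions and momenta are arbitrary. This solves a problem left open by Bauer, Deckert and D\"urr. We also show that all incoming scattering data with distinct velocities are attained. The solutions are obtained as adiabatic limits, with Dollard modifiers generated by the relativistic Coulomb phase, following the method used by Duch in quantum electrodynamics. We control the limit at arbitrary coupling by proving that the nonlocal interaction energy grows at most logarithmically with the largest Lorentz factor of the motion. An example shows that at strong coupling the initial positions and momenta need not determine the solution.
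\end{abstract}

\tableofcontents

\section{Introduction}

The electrodynamics of Wheeler and Feynman~\cite{WF45,WF49}, which goes back to Schwarzschild, Tetrode and Fokker~\cite{Fokker}, describes charged particles without independent field degrees of freedom. Each charge is driven by the half-sum of the retarded and advanced fields of the others. The theory has no self-interaction and offers an explanation of radiation damping in terms of an absorber. Its solutions have recently reappeared in an amplitude-based description of bound systems~\cite{KKOTY}. It is difficult to show that such solutions exist. The force at a given time depends on both the past and the future of the motion, and the delays are unbounded and depend on the solution. There is therefore no local solution that could be continued step by step. A solution has to be produced on the whole time axis at once.

In order to separate this difficulty from that of collisions, Bauer, Deckert and D\"urr~\cite{BDD} replaced the point charges with rigid extended ones and asked whether the resulting equations have solutions. For arbitrary initial positions and momenta they constructed conditional solutions, which obey the equations on a finite interval $[-T,T]$ and are prescribed by hand outside it. The existence of solutions on the whole axis was left open. In the present paper we solve this problem with no restriction on the data or on the strength of the interaction.

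Our strategy comes from the infrared problem in quantum electrodynamics. Building on the work of Dollard~\cite{Dollard64,Dollard66} and Kulish and Faddeev~\cite{KF}, Duch~\cite{Duch} proposed to construct the scattering matrix in three steps. One switches the interaction off at large times, composes the resulting scattering matrix with explicit modifiers, and removes the switching by the adiabatic limit. The phase in his modifiers is the integral of two straight-line currents against the half-sum of the retarded and advanced propagators. This is the interaction part of Fokker's action evaluated on free trajectories, which suggests applying the same three steps to the Wheeler--Feynman equations. In~\cite{Duch} the limit is studied in perturbation theory. Here we control it non-perturbatively.

For any number of particles with any masses and any smooth compactly supported charge densities we construct:
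\begin{itemize}
\item a global solution with bounded momenta for every choice of positions and momenta at time zero (Thm.~\ref{thm:cauchy}),
\item a global solution with bounded momenta for every choice of incoming, or of outgoing, asymptotic data with pairwise distinct velocities (Thm.~\ref{thm:scattering}).
\end{itemize}
Uniqueness fails in this generality (Thm.~\ref{thm:nonunique}).

The second construction is the classical counterpart of the formula
\begin{equation}\label{eq:Smod}
 S_\rmod(g_\epsilon)=S^\ras(g_\epsilon)\circ S(g_\epsilon)\circ S^\ras(g_\epsilon),\qquad \epsilon\searrow0 .
\end{equation}
Here $S(g_\epsilon)$ relates the free trajectories before the interaction is switched on to those after it is switched off. The modifier $S^\ras(g_\epsilon)$ shifts these trajectories by an amount of order $\log(1/\epsilon)$. The main obstacle to the limit is that the velocities might approach the speed of light as $\epsilon\searrow0$. Energy conservation does not obviously prevent this, because the interaction energy $U$ is nonlocal in time and has no sign. We prove that
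\begin{equation}\label{eq:key}
 |U(t)|\leq C\,(1+\log\bar\gamma),
\end{equation}
where $\bar\gamma$ is the supremum of the Lorentz factors over all particles and all times. The switching makes $\bar\gamma$ finite. Since the kinetic energy grows linearly with the Lorentz factor, \eqref{eq:key} then bounds $\bar\gamma$ independently of $\epsilon$.

The paper is organized as follows. Sec.~\ref{sec:model} introduces the model and the adiabatic cutoff. In Sec.~\ref{sec:longrange} we define the Dollard modifiers and review earlier work. The results are stated in Sec.~\ref{sec:results} and proved in Secs.~\ref{sec:bounds}--\ref{sec:rotation}. Sec.~\ref{sec:summary} lists the remaining questions. Appendices~\ref{app:propagator} and~\ref{app:LW} concern the smeared propagator and the Li\'enard--Wiechert fields.

\medskip
\noindent\textit{Notation:}
\begin{itemize}\setlength\itemsep{0em}
\item We use Gaussian units and set the speed of light to one.
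\item There are $N\geq2$ particles with masses $m_i>0$ and real charge densities $\varrho_i\in C^\infty_{\mathrm c}(\R^3)$. The charges are $e_i=\int\varrho_i$. We write $x=(x_1,\ldots,x_N)$, and similarly for other quantities.
\item $V_i(p_i)=p_i/(m_i^2+|p_i|^2)^{1/2}$ is the velocity corresponding to the momentum $p_i$. The kinetic energy is $H(p)=\sum_i(m_i^2+|p_i|^2)^{1/2}$.
\item For a trajectory $x$ we set $v_i=\dot x_i$, $p_i=V_i^{-1}(v_i)$ and $r_{ij}=|x_i-x_j|$.
\item The constants $C$, and those implicit in $O(\cdot)$, may change from line to line. They may depend on $N$, the masses, the densities and the switching function $g$. Any further dependence is indicated. They never depend on $\epsilon$.
\end{itemize}

\section{Model}\label{sec:model}

\subsection{Equations of motion}

Let $\sigma_{ij}(\zeta):=\int\rd^3a\,\varrho_i(a)\varrho_j(a+\zeta)$, so that $\int\sigma_{ij}=e_ie_j$. We fix $\ell\geq1$ such that all $\sigma_{ij}$ are supported in the ball $|\zeta|<\ell$. The smeared time-symmetric propagator is
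\begin{equation}\label{eq:G}
 G_{ij}(\tau,z):=\int\rd^3\zeta\,\sigma_{ij}(\zeta)\,\delta(\tau^2-|z-\zeta|^2)
 =\frac{|\tau|}{2}\int_{S^2}\rd\nu\,\sigma_{ij}(z-|\tau|\nu).
\end{equation}

\begin{dfn}
A motion is a $C^1$ map $x:\R\to\R^{3N}$ with $|v_i(t)|\leq1$ for all $i$ and $t$. A sequence of motions converges if the positions and velocities converge locally uniformly. A motion is regular if it is of class $C^2$ and $\bar v:=\sup_{i,t}|v_i(t)|<1$. We then set $\bar\gamma:=(1-\bar v^2)^{-1/2}$.
\end{dfn}

The Lorentz force exerted on the charge $i$ by the half-sum of the retarded and advanced fields of the charge $j$ is $F_{ij}[x](t):=\int\rd s\,\cF_{ij}(t,s)$, where
\begin{equation}\label{eq:integrand}
 \cF_{ij}(t,s):=-\nabla G_{ij}-v_j(s)\,\partial_\tau G_{ij}+v_i(t)\times\big(\nabla G_{ij}\times v_j(s)\big).
\end{equation}
The derivatives of $G_{ij}$ are evaluated at $\tau=t-s$, $z=x_i(t)-x_j(s)$. We show in Lemma~\ref{lem:force} that the integral converges absolutely for every motion. The Wheeler--Feynman equations are
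\begin{equation}\label{eq:WF}
 \dot p_i(t)=F_i[x](t):=\sum_{j\neq i}F_{ij}[x](t),\qquad i=1,\ldots,N,\quad t\in\R.
\end{equation}
This is the system denoted by $\mathrm{WF}_\varrho$ in~\cite{BDD}, with the masses allowed to differ. A \emph{global solution} is a regular motion which satisfies~\eqref{eq:WF}. In particular, it has bounded momenta.

The following properties of the propagator are proved in Appendix~\ref{app:propagator}.

\begin{lem}\label{lem:G}
(A) The function $G=G_{ij}$ is even in $\tau$, and it vanishes if $\tau=0$ or $\big||\tau|-|z|\big|\geq\ell$. It is smooth and solves the wave equation on each of the closed half-spaces $\pm\tau\geq0$. Moreover, $G_{ji}(-\tau,-z)=G_{ij}(\tau,z)$.
\\
(B) For $\tau\neq0$ we have $|G|+|\partial_\tau G|+|\nabla G|\leq C(1+|\tau|)^{-1}$. If also $z\neq0$ and $n:=\sgn(\tau)z/|z|$, then
\begin{equation}\label{eq:null}
 |\nabla G+n\,\partial_\tau G|\leq C(1+|\tau|)^{-2}.
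\end{equation}
\end{lem}

\subsection{Adiabatic cutoff}

We fix an even function $g\in C^\infty_{\mathrm c}(\R)$ with $0\leq g\leq1$ which equals one on $[-1,1]$ and vanishes outside $[-2,2]$. For $\epsilon\in[0,1]$ we set $g_\epsilon(t):=g(\epsilon t)$.

\begin{dfn}
An $\epsilon$-solution is a regular motion such that
\begin{equation}\label{eq:WFeps}
 \dot p_i(t)=g_\epsilon(t)\,F_i[x](t),\qquad i=1,\ldots,N,\quad t\in\R.
\end{equation}
\end{dfn}

The $0$-solutions are the global solutions. If $\epsilon>0$, the particles move freely for $|t|\geq2/\epsilon$. Since $g$ and $G_{ij}$ are even in time, the reversed motion $x(-t)$ is an $\epsilon$-solution whenever $x(t)$ is.

\section{Large-time problem}\label{sec:longrange}

\subsection{Coulomb phase}

The interaction is of long range, so escaping particles do not approach free trajectories. The correction is determined by the force between point charges in uniform motion. For unit charges with separation $z\neq0$ and velocities $v,v'$ this force is
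\begin{equation}\label{eq:f}
 f(z,v,v'):=\cE(z,v')+v\times\big(v'\times\cE(z,v')\big),\qquad
 \cE(z,v'):=\frac{(1-|v'|^2)\,z}{(|z|^2-|z\times v'|^2)^{3/2}}.
\end{equation}
It is smooth, odd in $z$ and homogeneous of degree $-2$ in $z$. Hence, if $|z|,|\tilde z|\geq\rho$ and all speeds are at most $\bar v<1$, then
\begin{equation}\label{eq:fLip}
 |f(z,v,v')-f(\tilde z,\tilde v,\tilde v')|\leq C_{\bar v}\big(\rho^{-3}|z-\tilde z|+\rho^{-2}|v-\tilde v|+\rho^{-2}|v'-\tilde v'|\big).
\end{equation}

\begin{dfn}
Let $\cD$ be the set of pairs $(y,q)\in\R^{3N}\times\R^{3N}$ for which the velocities $w_i:=V_i(q_i)$ are pairwise distinct. With $\gamma_i:=(1-|w_i|^2)^{-1/2}$ and $\gamma_{ij}:=\gamma_i\gamma_j(1-w_i\cdot w_j)>1$ we set
\begin{equation}
 \Phi(q):=\sum_{i<j}\frac{e_ie_j\,\gamma_{ij}}{(\gamma_{ij}^2-1)^{1/2}},\qquad b(q):=-\nabla_q\Phi(q).
\end{equation}
\end{dfn}

Up to the choice of units, each term of $\Phi\log(1/\epsilon)$ is the divergent part of the relativistic Coulomb phase of~\cite[Sec.~5.3]{Duch}. The next lemma says that $\Phi$ generates the acceleration along straight lines through the origin.

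\begin{lem}\label{lem:phase}
Let $DV_i$ be the derivative of $V_i$. For $t\neq0$,
\begin{equation}
 DV_i(q_i)\sum_{j\neq i}e_ie_j\,f\big((w_i-w_j)t,w_i,w_j\big)=\frac{b_i(q)}{t|t|}.
\end{equation}
\end{lem}

\begin{proof}
By homogeneity we may take $t=1$. Let $z=w_i-w_j$. We have $|z|^2-|z\times w_j|^2=(\gamma_{ij}^2-1)/(\gamma_i\gamma_j)^2$, and therefore
\[
 f(z,w_i,w_j)=\gamma_i^3\gamma_j(\gamma_{ij}^2-1)^{-3/2}\big((1-w_i\cdot w_j)z+(w_i\cdot z)w_j\big).
\]
The matrix $DV_i(q_i)=(m_i\gamma_i)^{-1}(1-w_i\otimes w_i)$ maps the last bracket to $z/(m_i\gamma_i^3)$. It remains to note that $\nabla_{q_i}\gamma_{ij}=\gamma_jz/m_i$ and that the derivative of $\gamma(\gamma^2-1)^{-1/2}$ is $-(\gamma^2-1)^{-3/2}$.
\end{proof}

\subsection{Dollard modifiers}

For $\theta\geq1$ and $\epsilon\in[0,1]$ let
\[
 \beta_\epsilon(\theta):=\int_1^\theta\frac{\rd s}{s}\,g_\epsilon(s)-\theta\int_\theta^\infty\frac{\rd s}{s^2}\,(1-g_\epsilon(s)).
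\]
Then
\begin{equation}\label{eq:beta}
 \beta_\epsilon''(\theta)=-\frac{g_\epsilon(\theta)}{\theta^2},\qquad
 |\beta_\epsilon(\theta)|\leq1+\log\theta,\qquad
 \lim_{\epsilon\searrow0}\beta_\epsilon(\theta)=\beta_0(\theta)=\log\theta.
\end{equation}
If $\epsilon>0$ and $\theta\geq2/\epsilon$, then $\beta_\epsilon(\theta)$ equals the constant $\lambda_\epsilon:=\log(1/\epsilon)+\int_1^2\rd s\,g(s)/s-1$.

\begin{dfn}\label{def:data}
For $(y,q)\in\cD$ and $|t|\geq1$ the Dollard trajectory is
\begin{equation}\label{eq:xas}
 x^\ras_\epsilon(y,q;t):=y+wt-\sgn(t)\,\beta_\epsilon(|t|)\,b(q).
\end{equation}
An $\epsilon$-solution $x$ has incoming (outgoing) data $(y,q)$ if $x(t)-x^\ras_\epsilon(y,q;t)\to0$ as $t\to-\infty$ ($t\to+\infty$).
\end{dfn}

The data are unique if they exist, and time reversal turns outgoing data $(y,q)$ into incoming data $(y,-q)$. By~\eqref{eq:beta}, the acceleration of the Dollard trajectory is $g_\epsilon(t)b(q)/(t|t|)$. For $\epsilon>0$ the trajectory is a straight line when $|t|\geq2/\epsilon$, displaced by $\pm\lambda_\epsilon b(q)$ from $y+wt$. Thus the relation between the incoming and outgoing data of $\epsilon$-solutions is~\eqref{eq:Smod}, with the modifier
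\[
 S^\ras(g_\epsilon)(y,q):=\big(y-\lambda_\epsilon\nabla\Phi(q),\,q\big).
\]
This is the Hamiltonian flow of the Coulomb phase. For $\epsilon=0$, Def.~\ref{def:data} is the relativistic form of the usual asymptotic condition of classical Coulomb scattering~\cite{DG}.

\subsection{Overview of earlier results}

For point charges, Schild~\cite{Schild} found explicit circular solutions. Driver~\cite{Driver} proved existence and uniqueness for two identical charges which move symmetrically on a line and are initially at rest far apart. Bauer~\cite{Bauer} constructed global solutions for two repelling charges on a line with prescribed, logarithmically corrected, asymptotic data. A shorter proof is given in~\cite{BDDH}, and related results on half-lines are in~\cite{DHi}. These works use the geometry of the line, on which the acceleration-dependent part of the force vanishes. Iterative constructions for retarded interactions were studied in~\cite{Eder,Zhdanov}.

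The closest earlier work is~\cite{BDD}, which treats exactly the system~\eqref{eq:WF}. The conditional solutions obtained there are, to our knowledge, the strongest published existence result for general data in three dimensions; see also the account in~\cite{DHa}. The authors of~\cite{BDD} expected the passage to global solutions to require good control of the asymptotic motion, as in~\cite{Bauer}. Such control is out of reach for general data, since the charges may form bound clusters. The estimate~\eqref{eq:key} makes it unnecessary.

Several of our tools are known. The conserved energy is that of Fokker and of Wheeler and Feynman~\cite{Fokker,WF49}. The inequality $|n-v|^2\leq2(1-n\cdot v)$, and the device of trading derivatives transversal to the light cone for derivatives along a trajectory, are familiar from the Vlasov--Maxwell system~\cite{GS}. A logarithm of the Lorentz factor appears in the field energy of a rigid charge in uniform motion~\cite{Spohn}. What is new in~\eqref{eq:key} is that it holds for all regular motions, whatever their accelerations and separations.

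\section{Construction of global solutions}\label{sec:results}

\begin{thm}\label{thm:cauchy}
(A) Let $x^0,p^0\in\R^{3N}$. There is a global solution with $x(0)=x^0$ and $p(0)=p^0$. More precisely, an $\epsilon$-solution with these data exists for every $\epsilon\in(0,1]$. Every sequence of such solutions with $\epsilon\searrow0$ has a subsequence which converges to a global solution.
\\
(B) Every $\epsilon$-solution, $\epsilon\in[0,1]$, is smooth, and for all $t,t'\in\R$ it satisfies
\begin{equation}\label{eq:apriori}
 |\dot p(t)|\leq C,\qquad |H(p(t))-H(p(t'))|\leq C\log\big(2+H(p(t'))\big).
\end{equation}
\end{thm}

\begin{thm}\label{thm:scattering}
(A) Let $(y,q)\in\cD$. There is a global solution with incoming data $(y,q)$. More precisely, an $\epsilon$-solution with incoming data $(y,q)$ exists for every $\epsilon\in(0,1]$. Every sequence of such solutions with $\epsilon\searrow0$ has a subsequence which converges to a global solution with these incoming data.
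\\
(B) A global solution has incoming data if and only if $\liminf_{t\to-\infty}r_{ij}(t)/|t|>0$ for all $i\neq j$. In this case, as $t\to-\infty$,
\[
 x(t)=x^\ras_0(y,q;t)+O\big(|t|^{-1}\log|t|\big),\qquad p(t)=q+O\big(|t|^{-1}\big),
\]
with constants depending on the solution.
\\
(C) Suppose that $\epsilon_k$-solutions $x^k$, with $\epsilon_k\searrow0$, converge to a global solution with incoming data $(y,q)$. Then $x^k$ has incoming data for large $k$, and these data converge to $(y,q)$.
\\
(D) Parts (A)--(C) also hold for outgoing data. If a global solution has incoming data $(y,q)$ and outgoing data $(y',q')$, then $H(q)=H(q')$.
\end{thm}

\begin{thm}\label{thm:nonunique}
Let $N=2$ and $m_1=m_2=m$, and let $\varrho_1=\pm\varrho_2$ be radial and not identically zero. There is $m_0>0$ such that for every $m<m_0$ there is $\eta_0>0$ with the following property. If $x_1(0)=x_2(0)$, $v_1(0)=v_2(0)$ and $0<|v_1(0)|<\eta_0$, then infinitely many global solutions have these initial data.
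\end{thm}

\noindent We add some comments on these statements.
\begin{enumerate}[leftmargin=*,label={(\arabic*)}]
\item The solutions have bounded momenta and accelerations, so they belong to the class considered in~\cite{BDD}. The charges may have either sign and may pass through one another.

\item By Thm.~\ref{thm:scattering}~(B), the modifiers cannot be dispensed with. If $b(q)\neq0$, no global solution is asymptotic to a free motion with momenta $q$.

\item Suppose that the limit in Thm.~\ref{thm:scattering}~(A) also disperses in the future. Then by (C) and (D) the outgoing data of the approximating solutions converge to its outgoing data. This is the sense in which the adiabatic limit of~\eqref{eq:Smod} exists. We do not claim that every solution with incoming data has outgoing data.

\item The proof of Thm.~\ref{thm:cauchy} is unchanged if the terms $j=i$ are included in~\eqref{eq:WF}. It then gives solutions of the Abraham model~\cite{Spohn} whose field is the half-sum of the retarded and advanced fields.

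\item Lemma~\ref{lem:force} and the fixed point argument of Lemma~\ref{lem:fixed} use neither the time symmetry nor the cutoff. For any real combination of retarded and advanced forces, including the purely retarded Synge equations, they give a $C^2$ timelike solution on $\R$ with any initial positions and momenta. In that generality we obtain only $|p(t)|\leq|p^0|+C|t|$, with $C$ depending on the combination.
\end{enumerate}

\section{Bounds on force and energy}\label{sec:bounds}

In this section we prove Thm.~\ref{thm:cauchy}. Given a motion and indices $i,j$, we abbreviate
\[
 \tau=t-s,\quad z=x_i(t)-x_j(s),\quad n=\sgn(\tau)\frac{z}{|z|},\quad v_i=v_i(t),\quad v_j=v_j(s).
\]
The function $G=G_{ij}$ and its derivatives are evaluated at $(\tau,z)$. Set
\[
 u(t,s):=|\tau|-|z|,\qquad \Sigma:=\{(t,s):\ |u(t,s)|\leq\ell,\ |\tau|>\ell\}.
\]
Outside the strip $|\tau|\leq\ell$, the function $G$ and its derivatives are supported in $\Sigma$. On $\Sigma$ we have $z\neq0$ and
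\[
 |\partial_tu|=1-n\cdot v_i,\qquad|\partial_su|=1-n\cdot v_j.
\]
Since the speeds are at most one, $u$ is Lipschitz and monotone in each variable on either side of the diagonal. Consequently,
\begin{equation}\label{eq:shell}
 \int\rd t\,1_\Sigma\,(1-n\cdot v_i)\leq4\ell,\qquad \int\rd s\,1_\Sigma\,(1-n\cdot v_j)\leq4\ell.
\end{equation}
In particular, for a regular motion the sections of $\Sigma$ have length at most $4\ell/(1-\bar v)$.

We use two inequalities, valid for $|n|=1$ and $|v|,|v'|\leq1$:
\begin{equation}\label{eq:ineq}
 |n-v|^2\leq2(1-n\cdot v),\qquad 0\leq1-v\cdot v'\leq2(1-n\cdot v)+2(1-n\cdot v').
\end{equation}
The second follows from the first and the identity
\[
 1-v\cdot v'=(1-n\cdot v)+(1-n\cdot v')-(n-v)\cdot(n-v').
\]

\subsection{Force}

\begin{lem}\label{lem:force}
There is a constant $K$ such that for all motions, all $t$ and all $T\geq0$,
\begin{equation}\label{eq:tail}
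 \sum_{j\neq i}\int_{|t-s|\geq T}\rd s\,|\cF_{ij}(t,s)|\leq K(1+T)^{-1/2}.
\end{equation}
In particular, $|F_i[x]|\leq K$. The function $F_i[x]$ is continuous, and if motions $x^k$ converge to $x$, then $F_i[x^k]\to F_i[x]$ locally uniformly.
\end{lem}

\begin{proof}
The integrand is bounded, so the strip $|\tau|\leq\ell$ contributes at most $C$, and only when $T\leq\ell$. On $\Sigma$ we insert~\eqref{eq:null} in~\eqref{eq:integrand} and obtain
\begin{equation}\label{eq:Fnull}
 \cF_{ij}=\big(n-v_j-v_i\times(n\times v_j)\big)\,\partial_\tau G+O\big((1+|\tau|)^{-2}\big).
\end{equation}
The bracket has norm at most $2|n-v_j|$. By the Cauchy--Schwarz inequality, \eqref{eq:ineq} and~\eqref{eq:shell},
\[
 \int_{|\tau|\geq T}\rd s\,1_\Sigma\,\frac{|n-v_j|}{1+|\tau|}\leq(8\ell)^{1/2}\Big(\frac{2}{1+T}\Big)^{1/2}.
\]
This proves~\eqref{eq:tail}. For fixed $T$, the integral of $\cF_{ij}(t,t-\tau)$ over $|\tau|\leq T$ has the stated continuity properties by Lemma~\ref{lem:G}~(A). By~\eqref{eq:tail} it converges to $F_{ij}[x](t)$ as $T\to\infty$, uniformly in $t$ and $x$.
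\end{proof}

\begin{lem}\label{lem:fixed}
For all $\epsilon\in(0,1]$, $t_0\in\R$ and $x^0,p^0\in\R^{3N}$ there is an $\epsilon$-solution with $x(t_0)=x^0$ and $p(t_0)=p^0$.
\end{lem}

\begin{proof}
Let $\cK$ be the set of maps $p:\R\to\R^{3N}$ with $p(t_0)=p^0$ whose components $p_i$ have Lipschitz constant at most $K$. It is convex, and it is compact in the topology of locally uniform convergence. For $p\in\cK$ define
\[
 x_i(t):=x_i^0+\int_{t_0}^t\rd s\,V_i(p_i(s)),\qquad
 (\Theta p)_i(t):=p_i^0+\int_{t_0}^t\rd s\,g_\epsilon(s)F_i[x](s).
\]
By Lemma~\ref{lem:force}, $\Theta$ maps $\cK$ continuously into itself. By the Schauder--Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. The corresponding motion is of class $C^2$ and satisfies~\eqref{eq:WFeps}. Its momenta are constant for $t\leq-2/\epsilon$ and for $t\geq2/\epsilon$, so it is regular.
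\end{proof}

\subsection{Interaction energy}

\begin{dfn}
For a regular motion let $W_{ij}(t,s):=(1-v_i\cdot v_j)\,\partial_\tau G_{ij}$ and $\phi_{ij}(t):=\int\rd s\,G_{ij}$. The interaction energy at time $t_0$ is
\begin{equation}\label{eq:U}
 U(t_0):=\sum_{i\neq j}\Big(\phi_{ij}(t_0)+\int_{t_0}^\infty\rd t\int_{-\infty}^{t_0}\rd s\,W_{ij}(t,s)\Big),
\end{equation}
where the sum runs over ordered pairs.
\end{dfn}

\begin{lem}\label{lem:energy}
For every regular motion, $U$ is of class $C^1$ and
\begin{equation}\label{eq:energy}
 \dot U=-\sum_iv_i\cdot F_i[x],\qquad \sup_{t}|U(t)|\leq C(1+\log\bar\gamma).
\end{equation}
The constant does not depend on the motion.
\end{lem}

\begin{proof}
Let $d:=r_{ij}(t_0)$. Suppose that $s\leq t_0\leq t$ and $(t,s)\in\Sigma$. Then $\big||z|-d\big|\leq\bar v\tau$ and $\big||z|-\tau\big|\leq\ell<\tau$, so
\begin{equation}\label{eq:range}
 \frac d3\leq\tau\leq L:=\frac{d+\ell}{1-\bar v}.
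\end{equation}
The same bounds hold for $|\tau|$ when $t=t_0<s$. Hence all integrals in~\eqref{eq:U} extend over bounded sets, locally uniformly in $t_0$. Since $G$ is locally Lipschitz and smooth on each side of $\tau=0$, they are $C^1$ functions of $t_0$.

We have $\dot\phi_{ij}=\int\rd s\,(\partial_\tau G+v_i\cdot\nabla G)$, and therefore, by~\eqref{eq:integrand},
\[
 v_i\cdot F_{ij}(t)=-\dot\phi_{ij}(t)+\int\rd s\,W_{ij}(t,s).
\]
Lemma~\ref{lem:G}~(A) gives $W_{ij}(t,s)=-W_{ji}(s,t)$. So the derivative of the sum of the double integrals in~\eqref{eq:U} is
\[
 \sum_{i\neq j}\Big(\int_{t_0}^\infty\rd t\,W_{ij}(t,t_0)-\int_{-\infty}^{t_0}\rd s\,W_{ij}(t_0,s)\Big)
 =-\sum_{i\neq j}\int\rd s\,W_{ij}(t_0,s).
\]
This proves the identity in~\eqref{eq:energy}.

We turn to the bound. The strip $|\tau|\leq\ell$ contributes at most $C$ to each term of~\eqref{eq:U}. The rest of $\phi_{ij}$ is the integral of a function bounded by $C(1+|\tau|)^{-1}$ over a set of length at most $4\ell/(1-\bar v)$. It is thus bounded by $C\log(1+2\ell/(1-\bar v))$.

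By~\eqref{eq:ineq}, the rest of the double integral is bounded by
\begin{equation}\label{eq:double}
 C\iint_{s<t_0<t}\rd t\,\rd s\,1_\Sigma\,\frac{(1-n\cdot v_i)+(1-n\cdot v_j)}{\tau}.
\end{equation}
On the domain of integration, \eqref{eq:range} gives $t_0-s\leq L$ and $5\tau\geq\ell+d+(t_0-s)$. In the term containing $1-n\cdot v_i$ we use this lower bound on $\tau$ and integrate first over $t$ by means of~\eqref{eq:shell}. The result is at most
\[
 C\int_0^L\frac{\rd\theta}{\ell+d+\theta}=C\log\Big(1+\frac1{1-\bar v}\Big).
\]
The distance $d$ has dropped out. The other term of~\eqref{eq:double} is treated in the same way with the roles of $t$ and $s$ exchanged. Since $(1-\bar v)^{-1}\leq2\bar\gamma^2$, the lemma follows.
\end{proof}

\subsection{Adiabatic limit}

\begin{proof}[Proof of Thm.~\ref{thm:cauchy}]
We begin with Part (B). The bound on $\dot p$ is contained in Lemma~\ref{lem:force}. By~\eqref{eq:WFeps} and Lemma~\ref{lem:energy},
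\begin{equation}\label{eq:balance}
 \frac{\rd}{\rd t}\big(H(p)+g_\epsilon U\big)=\dot g_\epsilon\,U.
\end{equation}
Because $\|\dot g_\epsilon\|_{L^1}\leq\|\dot g\|_{L^1}$, we obtain
\begin{equation}\label{eq:Hdiff}
 |H(p(t))-H(p(t'))|\leq C(1+\log\bar\gamma)
\end{equation}
for all $t,t'$. Let $m_*:=\min_im_i$. Taking the supremum over $t$ gives
\[
 m_*\bar\gamma\leq H(p(t'))+C(1+\log\bar\gamma)\leq H(p(t'))+C+\tfrac12m_*\bar\gamma.
\]
The motion is regular, so $\bar\gamma$ is finite and the last term can be absorbed. Thus
\begin{equation}\label{eq:gamma}
 \bar\gamma\leq C\big(1+H(p(t'))\big).
\end{equation}
Inserting this in~\eqref{eq:Hdiff} proves~\eqref{eq:apriori}.

To prove smoothness, write $F_{ij}(t)=\int\rd\tau\,\cF_{ij}(t,t-\tau)$. The range of $\tau$ is locally bounded, and the integrand is a smooth function of the positions and velocities. So $v\in C^k$ implies $F_i\in C^k$, and hence $v\in C^{k+1}$.

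For Part (A), the $\epsilon$-solutions exist by Lemma~\ref{lem:fixed}. By~\eqref{eq:gamma} with $t'=0$, their momenta are bounded uniformly in $t$ and $\epsilon$. They are also uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence converges to a motion $x$ with bounded momenta. Lemma~\ref{lem:force} allows us to pass to the limit in the integrated form of~\eqref{eq:WFeps}, which gives
\[
 p_i(t)=p_i^0+\int_0^t\rd s\,F_i[x](s).
\]
Since $F_i[x]$ is continuous, $x$ is a global solution.
\end{proof}

\section{Solutions with prescribed asymptotic data}\label{sec:asymptotic}

In this section we prove Thm.~\ref{thm:scattering}. All motions considered below are regular, and $\bar v<1$ denotes a common bound on their speeds. The constants may now depend on $\bar v$.

\subsection{Force between distant charges}

The force between distant charges contains a term proportional to the acceleration at the advanced time, at which we may know nothing about the motion. Part (A) of the next lemma avoids this term. Part (B) is more precise but involves it.

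\begin{lem}\label{lem:far}
Let $x$ be a regular motion. On the set of times $t$ at which $r:=r_{ij}(t)>5\ell$ the following holds.
\\
(A) There is a $C^1$ function $I_{ij}$ such that
\[
 |I_{ij}(t)|\leq Cr^{-1},\qquad|F_{ij}(t)-\dot I_{ij}(t)|\leq C\big(r^{-2}+r^{-1}|\ddot x_i(t)|\big).
\]
(B) Let $J_{ij}(t)$ be the interval $\{s:u(t,s)\leq\ell\}$. Then
\[
 \big|F_{ij}(t)-e_ie_j\,f\big(x_i(t)-x_j(t),v_i(t),v_j(t)\big)\big|
 \leq C\Big(r^{-3}+r^{-1}\sup_{s\in J_{ij}(t)}|\ddot x_j(s)|\Big).
\]
\end{lem}

\begin{proof}
The interval $J_{ij}(t)$ contains $t$ and has length at most $Cr$. If $|u(t,s)|\leq\ell$, then $r\leq|z|+|\tau|\leq2|\tau|+\ell$. Hence $|\tau|\geq2r/5$, $|z|\geq r/5$ and $(t,s)\in\Sigma$.

(A) Let $D_tG=\partial_\tau G+v_i\cdot\nabla G$ be the total derivative of $G$ with respect to $t$. By~\eqref{eq:null}, on $\Sigma$ we have
\begin{equation}\label{eq:Dt}
 D_tG=(1-n\cdot v_i)\,\partial_\tau G+O(r^{-2}).
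\end{equation}
Together with~\eqref{eq:Fnull} this gives $\cF_{ij}=h\,D_tG+O(r^{-2})$ on $\Sigma$, where
\[
 h:=\frac{n-v_j-v_i\times(n\times v_j)}{1-n\cdot v_i},\qquad |h|\leq C,\qquad|\partial_th|\leq C\big(r^{-1}+|\ddot x_i(t)|\big).
\]
Set $I_{ij}(t):=\int\rd s\,h\,G$. The sections of $\Sigma$ have length at most $C$, and $|G|\leq C/r$ on them. Hence $|I_{ij}|\leq C/r$ and
\[
 F_{ij}-\dot I_{ij}=-\int\rd s\,G\,\partial_th+O(r^{-2}),
\]
which proves the claim.

(B) By~\eqref{eq:G}, $F_{ij}(t)$ is the integral against $\sigma_{ij}(\zeta)\,\rd^3\zeta$ of the Lorentz force on a unit point charge at $x_i(t)-\zeta$ with velocity $v_i(t)$. This force is computed from the half-sum of the Li\'enard--Wiechert fields of the world line $x_j$.

The corresponding advanced and retarded times $t_\pm$ satisfy $|u(t,t_\pm)|\leq\ell$. They therefore lie in $J_{ij}(t)$, and $R_\pm:=|t-t_\pm|$ is comparable to $r$. Let $\alpha$ be the supremum in the statement. By Appendix~\ref{app:LW}, the force equals
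\[
 \tfrac12\sum_\pm f\big(z_\pm,v_i(t),v_j(t_\pm)\big)+O(\alpha/r),
\]
where $z_\pm:=x_i(t)-\zeta-x_j(t_\pm)-(t-t_\pm)v_j(t_\pm)$ and $|z_\pm|\geq(1-\bar v)R_\pm$. Taylor's formula gives
\[
 |z_\pm-x_i(t)+x_j(t)|\leq\ell+C\alpha r^2,\qquad|v_j(t_\pm)-v_j(t)|\leq C\alpha r.
\]
The claim now follows from~\eqref{eq:fLip} and $\int\sigma_{ij}=e_ie_j$.
\end{proof}

\begin{lem}\label{lem:disperse}
Let $\kappa\in(0,1)$. There are constants $T_0\geq3$, $\Lambda>1$ and $C$, depending on $\kappa$ and $\bar v$, such that the following holds for every $\epsilon$-solution, $\epsilon\in[0,1]$, with speeds at most $\bar v$.
\\
(A) If $t_1<t_2\leq-T_0$ and $r_{ij}(t)\geq\kappa|t|$ on $[t_1,t_2]$ for all $i\neq j$, then
\[
 |p(t_1)-p(t_2)|\leq C/|t_2|.
\]
(B) Suppose that $t_0\leq-T_0$ and
\begin{equation}\label{eq:cone}
 r_{ij}(t)\geq\kappa|t|,\qquad|x_i(t)|\leq(1-\kappa)|t|\qquad\text{for all }t\leq t_0,\ i\neq j.
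\end{equation}
Then $q:=\lim_{t\to-\infty}p(t)$ exists, the velocities $w_i=V_i(q_i)$ satisfy $|w_i-w_j|\geq\kappa$, and
\begin{align}
 |p(t)-q|&\leq C/|t| &&\text{for }t\leq t_0,\label{eq:pconv}\\
 \Big|\ddot x(t)-g_\epsilon(t)\frac{b(q)}{t|t|}\Big|&\leq C\,\frac{1+|x(t)-wt|}{|t|^3}&&\text{for }t\leq\Lambda t_0.\label{eq:acc}
\end{align}
\end{lem}

\begin{proof}
Choose $T_0\geq3$ with $\kappa T_0>5\ell$.

(A) By Lemma~\ref{lem:force}, the accelerations are bounded on the whole time axis. Lemma~\ref{lem:far}~(B) then gives
\begin{equation}\label{eq:crude}
 |\ddot x(t)|\leq C/|t|
\end{equation}
on $[t_1,t_2]$. By Lemma~\ref{lem:far}~(A) we thus have $\dot p_i=g_\epsilon\dot I_i+O(t^{-2})$, where $I_i:=\sum_{j\neq i}I_{ij}=O(1/|t|)$. We integrate by parts and use $\|\dot g_\epsilon\|_{L^1}\leq C$.

(B) The existence of $q$ and the bound~\eqref{eq:pconv} follow from (A). Since $x(t)/t\to w$, we have $|w_i-w_j|\geq\kappa$.

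Next we locate the advanced times. Let $\Lambda_1:=4/\kappa$, $t\leq\Lambda_1t_0$ and $s:=t/\Lambda_1\leq t_0$. By~\eqref{eq:cone},
\[
 u(t,s)\geq|t|\big(1-\Lambda_1^{-1}-(1-\kappa)(1+\Lambda_1^{-1})\big)\geq\kappa|t|/2>\ell.
\]
Since $u$ is monotone, $J_{ij}(t)\subset(-\infty,t/\Lambda_1]$.

The bound~\eqref{eq:crude} holds for all $t\leq t_0$. Lemma~\ref{lem:far}~(B) therefore improves it to $|\ddot x(t)|\leq C/t^2$ for $t\leq\Lambda_1t_0$. Applying the same lemma once more, with $\Lambda:=\Lambda_1^2$, we get
\[
 F_{ij}(t)=e_ie_j\,f\big(x_i(t)-x_j(t),v_i(t),v_j(t)\big)+O(|t|^{-3})\qquad\text{for }t\leq\Lambda t_0.
\]
We insert this in $\ddot x_i=g_\epsilon\,DV_i(p_i)F_i$ and replace $x(t)$, $v(t)$ and $p(t)$ with $wt$, $w$ and $q$. By~\eqref{eq:fLip} and~\eqref{eq:pconv}, the error is bounded by the right-hand side of~\eqref{eq:acc}. The main term is given by Lemma~\ref{lem:phase}.
\end{proof}

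\subsection{Adiabatic limit with Dollard modifiers}

\begin{proof}[Proof of Thm.~\ref{thm:scattering}]
(A) In this part the constants may depend on $(y,q)$. We apply Lemma~\ref{lem:fixed} at time $-2/\epsilon$, with the position and momentum of the Dollard trajectory at that time. This yields an $\epsilon$-solution with incoming data $(y,q)$.

Let $x$ be any such solution, and set $\xi(t):=x(t)-x^\ras_\epsilon(y,q;t)$. Then $\xi(t)=0$ and $p(t)=q$ for $t\leq-2/\epsilon$. By~\eqref{eq:gamma}, the speeds are bounded by some $\bar v<1$ which depends on $q$ but not on $\epsilon$.

Choose $\kappa>0$ such that $|w_i-w_j|\geq3\kappa$ and $|w_i|\leq1-2\kappa$. Let $T\geq T_0$ be a large constant, independent of $\epsilon$. Suppose that for some $t_0\leq-T$,
\begin{equation}\label{eq:boot}
 |x_i(t)-w_it|\leq\kappa|t|\qquad\text{for all }t\leq t_0\text{ and all }i.
\end{equation}
By~\eqref{eq:beta}, this is true for $t_0=\min(-T,-2/\epsilon)$. Condition~\eqref{eq:boot} implies~\eqref{eq:cone}.

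The number $M:=\sup_{t\leq\Lambda t_0}|\xi(t)|$ is finite, because $\xi$ vanishes in the remote past. By~\eqref{eq:acc} and~\eqref{eq:beta},
\[
 |\ddot\xi(t)|\leq C\,\frac{\log|t|+M}{|t|^3}\qquad\text{for }t\leq\Lambda t_0.
\]
Integrating twice from $-\infty$ gives $|\xi(t)|\leq C(\log|t|+M)/|t|$. Hence $M\leq C(\log T+M)/T$, so $M\leq1$ if $T$ is large. Thus
\begin{equation}\label{eq:xi}
 |\xi(t)|\leq C\,|t|^{-1}\log|t|\qquad\text{for }t\leq\Lambda t_0.
\end{equation}
On the remaining interval $[\Lambda t_0,t_0]$, the function $x(t)-wt$ varies by at most $C\log\Lambda$, by~\eqref{eq:pconv}. For large $T$ we conclude that
\[
 |x_i(t)-w_it|\leq C\log|t|\leq\kappa|t|/2\qquad\text{for all }t\leq t_0.
\]
This improves~\eqref{eq:boot}. By continuity, \eqref{eq:boot} and hence~\eqref{eq:xi} hold with $t_0=-T$.

In particular, $x(-\Lambda T)$ is bounded uniformly in $\epsilon$. As in the proof of Thm.~\ref{thm:cauchy}, every sequence with $\epsilon\searrow0$ has a subsequence converging to a global solution. By~\eqref{eq:beta} and~\eqref{eq:xi}, the limit has incoming data $(y,q)$.

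(B) The condition is necessary because the $w_i$ are distinct. Conversely, suppose that it holds. The speeds are bounded away from one, so~\eqref{eq:cone} is satisfied for small $\kappa$ and sufficiently negative $t_0$.

By~\eqref{eq:pconv}, $x(t)-wt=O(\log|t|)$. By~\eqref{eq:acc}, the function $x(t)-wt-b(q)\log|t|$ then has second derivative $O(|t|^{-3}\log|t|)$, and its first derivative tends to zero. So it converges to some $y$ at the stated rate.

(C) By~\eqref{eq:gamma} with $t'=0$, the speeds of all $x^k$ are bounded by a common $\bar v<1$. Choose $\kappa>0$ with $|w_i-w_j|\geq4\kappa$ and $|w_i|\leq1-2\kappa$. By (B), for every sufficiently negative $t_0$ and all large $k$,
\[
 |x^k_i(t_0)-w_it_0|\leq\kappa|t_0|/2,\qquad|v^k_i(t_0)-w_i|\leq\kappa/2.
\]
Consider an interval $[t_1,t_0]$ on which the mutual distances in $x^k$ are at least $\kappa|t|$. If $|t_0|$ is large, Lemma~\ref{lem:disperse}~(A) gives $|v^k_i(t)-w_i|\leq\kappa$ on it. Hence $|x^k_i(t)-w_it|\leq\kappa|t|$ there, and the distances are at least $2\kappa|t|$. By continuity, these bounds hold for all $t\leq t_0$. So we can fix $t_0$ such that $x^k$ satisfies~\eqref{eq:cone} for all large $k$.

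By Lemma~\ref{lem:disperse}~(B), the limiting velocities $w^k_i$ of $x^k$ are distinct, so $x^k$ has incoming data $(y^k,q^k)$. Since~\eqref{eq:pconv} is uniform in $k$, we have $q^k\to q$ and $|x^k(t)-w^kt|\leq C'\log|t|$ for $t\leq t_0$, with $C'$ independent of $k$. Integrating~\eqref{eq:acc} twice yields
\[
 |x^k(t)-x^\ras_{\epsilon_k}(y^k,q^k;t)|\leq C''\,|t|^{-1}\log|t|\qquad\text{for }t\leq\Lambda t_0,
\]
with $C''$ independent of $k$. Letting first $k\to\infty$ and then $t\to-\infty$, we obtain $y^k\to y$.

(D) The first statement follows by time reversal. By~\eqref{eq:balance}, $H(p)+U$ is constant along a global solution. It therefore suffices to prove that $U(t_0)\to0$ as $t_0\to\pm\infty$. The antisymmetry of $W_{ij}$ shows that the reversed motion has interaction energy $U(-t_0)$, so we need only consider $t_0\to+\infty$.

Let $d=r_{ij}(t_0)>5\ell$. Then $|\phi_{ij}(t_0)|\leq C/d$. By~\eqref{eq:range}, the double integral in~\eqref{eq:U} extends over a region of area at most $Cd$, on which $\tau$ and $|z|$ are comparable to $d$. As in~\eqref{eq:Dt}, on this region
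\[
 W_{ij}=\frac{1-v_i\cdot v_j}{1-n\cdot v_i}\,D_tG+O(d^{-2}).
\]
We integrate by parts in $t$. The boundary term at $t=t_0$ is $O(1/d)$, and the remaining terms are $O\big(1/d+\sup_{t\geq t_0}|\ddot x_i(t)|\big)$. Both tend to zero, by the time-reversed form of~\eqref{eq:crude}.
\end{proof}

\section{Non-uniqueness}\label{sec:rotation}

Bohm and Weinstein~\cite{BW} observed that an extended charge can sustain oscillations through its own delayed field. We use the same mechanism for two coinciding charges.

\begin{proof}[Proof of Thm.~\ref{thm:nonunique}]
The function $\sigma:=\sigma_{12}=\sigma_{21}$ is radial, and $\sigma(0)=\pm\|\varrho_1\|^2_{L^2}\neq0$. Hence $G(\tau,z)$ is radial in $z$. We look for solutions with $x_1=x_2$, for which the two equations coincide. Uniform motion is one such solution, because the integrand~\eqref{eq:integrand} is then odd in $\tau$.

Now consider the circular motion
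\[
 x_1(t)=x_2(t)=\frac\eta\omega\,(\cos\omega t,\sin\omega t,0),\qquad0<\eta<1,\quad\omega>0.
\]
By symmetry it is enough to verify~\eqref{eq:WF} at $t=0$. There $v_1(0)=(0,\eta,0)$ and
\[
 z=\frac\eta\omega\,(1-\cos\omega\tau,\sin\omega\tau,0),\qquad v_2(-\tau)=\eta\,(\sin\omega\tau,\cos\omega\tau,0).
\]
The third component of the integrand vanishes. The magnetic term does not contribute to the second component, and the other two terms of that component are odd in $\tau$. So the force is $(\Psi(\eta,\omega),0,0)$, where $\Psi$ is continuous by Lemma~\ref{lem:force}. The equations reduce to
\begin{equation}\label{eq:circle}
 m(1-\eta^2)^{-1/2}+\frac{\Psi(\eta,\omega)}{\eta\omega}=0.
\end{equation}

Let $k(\tau):=G(\tau,0)=2\pi|\tau|\,\sigma(|\tau|)$. Since $G$ is radial and solves the wave equation, for $\tau\neq0$ we have $\nabla G(\tau,0)=0$, and the spatial Hessian at $z=0$ is $k''(\tau)/3$ times the identity. The integrand is supported in $|\tau|\leq\ell/(1-\eta)$, so we may expand in $\eta$ under the integral. Integrating by parts on each half-line, we find
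\begin{align*}
 \lim_{\eta\searrow0}\frac{\Psi(\eta,\omega)}{\eta\omega}
 &=-\int\rd\tau\,\Big(k''(\tau)\frac{1-\cos\omega\tau}{3\omega^2}+k'(\tau)\frac{\sin\omega\tau}{\omega}\Big)\\
 &=\frac23\int\rd\tau\,k(\tau)\cos\omega\tau=:\mu(\omega).
\end{align*}
The function $\mu$ is continuous, even, of order $O(\omega^{-2})$ at infinity and not identically zero. Its integral vanishes because $k(0)=0$. Hence $m_0:=-\min\mu>0$.

For $m<m_0$ choose $0<\omega_0<\omega_1$ with $m+\mu(\omega_0)<0<m+\mu(\omega_1)$. For all sufficiently small $\eta$, the left-hand side of~\eqref{eq:circle} changes sign on $[\omega_0,\omega_1]$ and so has a zero there.

A Euclidean motion takes the resulting circular solution to one with any prescribed initial position and any prescribed initial velocity of magnitude $\eta$. Rotating it about the initial tangent line gives infinitely many solutions with the same data.
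\end{proof}

\section{Summary and outlook}\label{sec:summary}

We proved that the Wheeler--Feynman equations for extended charges have global solutions with bounded momenta for all initial positions and momenta, and for all asymptotic data with distinct velocities. The adiabatic cutoff plays two roles in the proof. It makes the largest Lorentz factor finite, so that the logarithmic bound on the interaction energy can be used. It also makes the motion exactly free in the remote past, so that the Dollard modifier can be imposed as an initial condition.

The rigidity of the charges is essential in our estimates. The model is not Lorentz invariant, and the constants are not uniform when the densities shrink to points, so we make no claim about point charges. The adiabatic limit is taken along subsequences, and we do not know when the whole family converges. It would also be interesting to construct solutions in which bound clusters come in from infinity, and to decide whether the retarded equations admit global solutions with bounded momenta for all initial data.

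\appendix

\section{Smeared propagator}\label{app:propagator}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Part (A) follows from~\eqref{eq:G}, Kirchhoff's formula and the identity $\sigma_{ji}(\zeta)=\sigma_{ij}(-\zeta)$.

For Part (B), the function $G$ and its first derivatives are bounded for $0<|\tau|\leq2\ell$. By evenness we may therefore assume that $\tau>2\ell$ and that $\big|\tau-|z|\big|\leq\ell$, so that $|z|\geq\tau/2$. Write $\sigma=\sigma_{ij}$. The integrand in~\eqref{eq:G} is supported in the cap $|\nu-n|\leq2\ell/\tau$, whose area is at most $C\tau^{-2}$. We have
\[
 \nabla G=\frac\tau2\int_{S^2}\rd\nu\,\nabla\sigma(z-\tau\nu),\qquad
 \partial_\tau G=\frac G\tau-\frac\tau2\int_{S^2}\rd\nu\,\nu\cdot\nabla\sigma(z-\tau\nu).
\]
This gives the first bound, and also $\partial_\tau G=-n\cdot\nabla G+O(\tau^{-2})$.

By the divergence theorem, $\int_{S^2}\rd\nu\,\nu\times\nabla\sigma(z-\tau\nu)=0$. Therefore
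\[
 z\times\nabla G=\frac\tau2\int_{S^2}\rd\nu\,(z-\tau\nu)\times\nabla\sigma(z-\tau\nu)=O(\tau^{-1}).
\]
Thus the component of $\nabla G$ orthogonal to $n$ is $O(\tau^{-2})$, and~\eqref{eq:null} follows.
\end{proof}

\section{Li\'enard--Wiechert fields}\label{app:LW}

Consider a unit point charge on a $C^2$ world line $s\mapsto X(s)$ with speed at most $\bar v<1$, and a point $(t,a)$ off this line. The advanced ($+$) and retarded ($-$) times are the unique solutions of $t_\pm=t\pm|a-X(t_\pm)|$. Set $R=|t-t_\pm|$, $\nu=(a-X(t_\pm))/R$ and $v=\dot X(t_\pm)$. The fields are (see \cite[Sec.~14.1]{Jackson}; the advanced ones follow by time reversal)
\[
 E_\pm=\frac{(1-|v|^2)(\nu\pm v)}{(1\pm\nu\cdot v)^3R^2}
 +\frac{\nu\times\big((\nu\pm v)\times\ddot X(t_\pm)\big)}{(1\pm\nu\cdot v)^3R},\qquad
 B_\pm=\mp\,\nu\times E_\pm.
\]
The vector $z_\pm:=a-X(t_\pm)-(t-t_\pm)v$ equals $R(\nu\pm v)$. It satisfies $|z_\pm|\geq(1-\bar v)R$ and $|z_\pm|^2-|z_\pm\times v|^2=R^2(1\pm\nu\cdot v)^2$. Hence, in the notation of~\eqref{eq:f},
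\[
 E_\pm=\cE(z_\pm,v)+O\big(|\ddot X(t_\pm)|/R\big),\qquad
 B_\pm=v\times\cE(z_\pm,v)+O\big(|\ddot X(t_\pm)|/R\big),
\]
with constants depending only on $\bar v$.

\end{document}
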